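\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\Conv{\operatorname{Conv}}
\def\as{\operatorname{as}}
\def\epi{\operatorname{epi}}
\def\Cov{\operatorname{Cov}}

\begin{document}

\title{Floating functions of arbitrary convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Sch\"utt and Werner obtained the affine surface area of a positive, integrable log concave function $e^{-\psi}$ as a limit involving its floating function. We prove their formula for every convex $\psi$, finite or not, and every convex decreasing profile in place of $e^{-t}$, whenever the integral difference in it is finite. We determine exactly the monotone profiles for which it holds for all coercive $\psi$, and we give a two-sided version at fixed $\delta$ whose constants have the optimal order in the dimension.
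\end{abstract}

\section{Introduction}

When all caps of volume $\delta$ are removed from a convex body, what remains is its floating body \cite{BL,SW}. Sch\"utt and Werner \cite{SW} proved that for every convex body in $\R^n$ the lost volume, divided by $\delta^{2/(n+1)}$, tends to a constant multiple of Blaschke's affine surface area. Their formula has been carried over to weighted volumes \cite{W} and to spaces of constant curvature \cite{BW}. These results concern bounded sets.

Log concave functions lead to unbounded ones. Li, Sch\"utt and Werner \cite{LSW} defined the floating function $\psi_\delta$ of a convex function $\psi$ by removing the caps of volume $\delta$ from its epigraph. Their main theorem says that if $\psi$ is finite on $\R^n$ and $e^{-\psi}$ is integrable, then
\begin{equation}\label{old}
\lim_{\delta\to0}\frac{\int_{\R^n}(e^{-\psi}-e^{-\psi_\delta})\,dx}{\delta^{2/(n+2)}}
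=c_{n+1}\int_{\R^n}(\det\nabla^2\psi)^{\frac1{n+2}}e^{-\psi}\,dx,
\end{equation}
where $c_{n+1}=\frac12\big((n+2)/\mathrm{vol}_n(B_2^n)\big)^{2/(n+2)}$. Liu, Werner, Ye and Zhang \cite{LWYZ} gave an analogue for Ulam floating functions. The closest extension of (\ref{old}) is that of Sch\"utt, Th\"ale, Turchi and Werner \cite{STTW}, who measure the caps with a density that is either bounded away from $0$ or equal to $e^{-t}$. All these theorems on epigraphs require $\psi$ to be finite, which excludes uniform and one-sided exponential densities, and all of them concern the profile $e^{-t}$.

Our main result removes both restrictions. Let $\Conv$ be the class of lower semicontinuous convex functions $\psi:\R^n\to(-\infty,\infty]$ whose domain has non-empty interior $\Omega$.

\begin{theorem}\label{main}
Let $\psi\in\Conv$. Let $F$ be a convex, non-increasing real function on an interval $(t_0,\infty)$, $t_0\ge-\infty$, that contains all finite values of $\psi$, and let $-w$ be its right derivative. Then either $\int_\Omega(F(\psi)-F(\psi_\delta))\,dx=\infty$ for every $\delta>0$, or
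\begin{equation}\label{new}
\lim_{\delta\to0}\frac{\int_\Omega(F(\psi)-F(\psi_\delta))\,dx}{\delta^{2/(n+2)}}
=c_{n+1}\int_\Omega(\det\nabla^2\psi)^{\frac1{n+2}}\,w(\psi)\,dx<\infty .
\end{equation}
In particular, (\ref{new}) holds whenever $F\ge0$ and $F(\psi)$ is integrable.
\end{theorem}

Thus (\ref{old}) is true for all log concave functions with positive finite integral, and it has an analogue for heavy tails. Theorem \ref{profiles} drops the convexity of $F$ and gives a necessary and sufficient condition for (\ref{new}) to hold for all coercive $\psi$. Theorem \ref{twosided} estimates the quotient in (\ref{new}) from both sides at each fixed $\delta$. Theorems \ref{logconcave} and \ref{critical} give convergence of the integrands in $L^p$ for the optimal ranges of $p$.

The proof in \cite{LSW} rests on an integrable majorant built from the rolling function. We show in Section 3 that such a majorant need not exist, even for finite $\psi$. Our argument bounds the speed $\partial_\delta\psi_\delta$ by the curvature of $\psi_\delta$ itself, and so it also gives an independent proof of (\ref{old}).

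\section{Floating sets and floating functions}

We write $|A|$ for Lebesgue measure in the appropriate dimension, $h_A$ for the support function and $\omega_n=|B_2^n|$. Points of $\R^{n+1}$ are written $z=(x,t)$, and $t$ is the height of $z$. The letters $c,C$ stand for positive absolute constants whose values may vary. A subscript, as in $C_n$ or $C_\psi$, indicates a dependence. We put
$$
\theta=\frac2{n+2},\qquad q=\frac{n+2}{n+1},\qquad \Lambda=2^{n+1}.
$$

Let $\psi\in\Conv$ and $E=\epi(\psi)$. As in \cite{LSW}, the floating set $E_\delta$ is the intersection of all closed half spaces $H^+$ with $|E\cap H^-|\le\delta$. For an affine function $\ell$ on $\R^n$ let
$$
G(\ell)=\int_{\R^n}(\ell-\psi)_+\,dx
$$
be the volume of the cap $\{\psi\le t\le\ell\}$. Half spaces that are not of the form $\{t\le\ell\}$ cut off volume $0$ or $\infty$. Hence $E_\delta$ is the epigraph of the floating function
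$$
\psi_\delta=\sup\{\ell: G(\ell)\le\delta\}.
$$
We have $\psi_0=\psi$, and $\psi_\delta$ is monotone in both $\delta$ and $\psi$. For $f=e^{-\psi}$ we put $f_\delta=e^{-\psi_\delta}$.

The function $G$ is convex, monotone and, by Fatou's lemma, lower semicontinuous. So $\{(y,b):G(\langle y,\cdot\rangle-b)\le\delta\}$ is the epigraph of a closed proper convex function whose Legendre transform is $\psi_\delta$. By duality,
\begin{equation}\label{dual}
G(\ell)\le\delta\quad\Longleftrightarrow\quad\ell\le\psi_\delta .
\end{equation}
Suppose that $G(\ell)\le\delta$ and $k=\sup(\ell-\psi)\ge0$. If $k>0$, the cap has interior points and finite volume, so it is compact. Dilating it about a point where $\ell-t=k$ gives
\begin{equation}\label{dilate}
G(\ell+(\lambda-1)k)\le\lambda^{n+1}\delta\qquad(\lambda\ge1).
\end{equation}
For $k=0$ this is trivial.

If the caps are measured with a continuous density $\Phi>0$, we write $G^\Phi$, $\psi^\Phi_\delta$ and $f^\Phi_\delta$. In \cite{STTW} only cuts parallel to support hyperplanes of $E$ are allowed. Our proofs for $\psi_\delta^\Phi$ apply to either definition.

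\subsection{Convex functions and convex bodies}

We refer to \cite{R} for convex functions. A function $\psi\in\Conv$ is \emph{coercive} if its sublevel sets are bounded. Equivalently, $\psi$ grows at least linearly, or $e^{-\psi}$ is integrable. In this case we put $m_\delta=\min\psi_\delta$. The class of coercive $\psi$ with $m_0=0$ is denoted by $\Conv_0$.

We call $\psi$ \emph{line-free} if $E$ contains no line. Equivalently, $\psi-\langle y,\cdot\rangle$ is coercive for some $y$. These $y$ form the interior of the domain of the Legendre transform $\psi^*$. If $\psi$ is not line-free, then $G$ takes only the values $0$ and $\infty$, so $\psi_\delta=\psi$. Also $\det\nabla^2\psi=0$ in that case.

By Alexandrov's theorem, a function $\varphi\in\Conv$ has a second order Taylor expansion at almost every interior point of its domain. There we put
$$
a_\varphi=(\det\nabla^2\varphi)^{\frac1{n+2}},
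$$
and elsewhere $a_\varphi=0$. On the graph, $a_\varphi\,dx=\kappa^{1/(n+2)}d\mu$, where $\kappa$ is the Gauss curvature and $\mu$ the surface measure. For a Borel function $W\ge0$ on $\R^{n+1}$ let
$$
\as_W(\varphi)=\int W(x,\varphi(x))\,a_\varphi(x)\,dx,\qquad
D_\delta W(x)=\delta^{-\theta}\int_{\psi(x)}^{\psi_\delta(x)}W(x,t)\,dt\quad(x\in\Omega).
$$
A function $w$ of $t$ alone is regarded as a function on $\R^{n+1}$. The quotient in (\ref{new}) is $\|D_\delta w\|_1$. For $w=e^{-t}$, $\as_w(\psi)$ is the affine surface area $\as(f)$ of \cite{LSW}.

Besides Pr\'ekopa's theorem on log concave marginals, we use the following known results.
\begin{itemize}
\item[(a)] The Monge--Amp\`ere measure $A\mapsto|\partial\varphi(A)|$ has absolutely continuous part $\det\nabla^2\varphi\,dx$. The image of this part under $\nabla\varphi$ is at most Lebesgue measure. Likewise, the image of $\kappa\,d\mu$ under the Gauss map is at most spherical Lebesgue measure.
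\item[(b)] Schwarz symmetrization does not decrease the affine surface area $\int\kappa^{1/(n+2)}d\mu$ of a convex body in $\R^{n+1}$. Indeed, Steiner symmetrization does not decrease it \cite{H}, it is upper semicontinuous \cite{Lu}, and a Schwarz symmetral is a limit of successive Steiner symmetrals \cite{Gr}.
\item[(c)] Let $S\subset\R^n$ be a convex body with centroid $0$, and let $\Cov(S)$ be the covariance matrix of the uniform distribution on $S$. Then $|S\cap(-S)|\ge2^{-n}|S|$, by Milman and Pajor \cite{MP}, and
$$c^n|S|^2\le\det\Cov(S)\le C^n|S|^2 .$$
The left inequality is classical \cite{BGVV}. The right one is the slicing theorem of Klartag and Lehec \cite{KL}. By Borell's lemma \cite{BGVV}, there is an absolute $\lambda_0>0$ such that $\int_Se^{\lambda_0\xi}\le2|S|$ for every linear $\xi$ with $\int_S\xi^2=|S|$.
\item[(d)] For a $0$-symmetric convex body $M\subset\R^{n+1}$, the Blaschke--Santal\'o inequality \cite{Gr} states that $\int_{S^n}h_M^{-(n+1)}\le(n+1)\,\omega_{n+1}^2/|M|$.
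\end{itemize}
The slicing theorem affects only the dependence of our constants on $n$.

\section{Main theorems and consequences}

The proofs of the theorems and of Proposition \ref{general} are in Section 4. We begin with the description of all admissible monotone profiles. No regularity of $F$ is assumed. We put $w=-F'$ where $F$ is differentiable and $w=0$ elsewhere.

\begin{theorem}\label{profiles}
For a non-increasing $F:[0,\infty)\to\R$ the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is absolutely continuous on every interval $[0,T]$, and
\begin{equation}\label{cond}
\int_0^1|F'(t)|^{\frac{n+2}{n+1}}\,t^{-\frac1{n+1}}\,dt+\int_1^\infty|F'(t)|^{\frac{n+2}{n+1}}\,t^{n-1}\,dt<\infty .
\end{equation}
\item[(ii)] Formula (\ref{new}) holds, with a finite limit, for every $\psi\in\Conv_0$.
\item[(iii)] The quotient in (\ref{new}) has a finite lower limit for every finite, rotation invariant $\psi\in\Conv_0$.
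\end{itemize}
\end{theorem}

For $s\ne0$ let $F_s(t)=(1-st)_+^{1/s}$, and let $F_0(t)=e^{-t}$. An upper semicontinuous $s$-concave function with maximum $1$ and positive finite integral has the form $F_s(\psi)$ with $\psi\in\Conv_0$. We insert $F_s$ into (\ref{cond}), and for $s\le0$ we also use Theorem \ref{main}.

\begin{corollary}
Formula (\ref{new}) with $F=F_s$ holds for all $\psi\in\Conv_0$ if and only if
$$-\frac{n+2}{n^2-2}<s<n+2\quad(n\ge2),\qquad s<3\quad(n=1).$$
For every $s<n+2$ it holds for all $\psi\in\Conv_0$ such that $F_s(\psi)$ is integrable.
\end{corollary}

The $s$-concave floating functions of \cite{STTW} are a different construction, based on bodies of revolution in a higher dimension.

For weights that also depend on $x$ there is the following criterion.

\begin{proposition}\label{general}
Let $\psi\in\Conv$ be coercive. Let $W\ge0$ be a locally bounded Borel function on $E$ that is right continuous in $t$. Suppose that for some $\delta_0>0$ we have $\as_W(\varphi)<\infty$ for all $\varphi\in\Conv$ with $\psi\le\varphi\le\psi_{\delta_0}$. Then
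$$\lim_{\delta\to0}\delta^{-\theta}\int_{E\setminus E_\delta}W=c_{n+1}\as_W(\psi).$$
\end{proposition}

So, for a continuous $W\ge0$ on $\R^{n+1}$, this formula holds with a finite limit for all coercive $\psi$ exactly when its right hand side is always finite. Every unbounded closed convex set with interior points and without lines is an affine image of the epigraph of a coercive function, so the proposition applies to all such sets.

Next we estimate the integral difference at a fixed $\delta$.

\begin{theorem}\label{twosided}
Let $\psi$, $F$ and $w$ be as in Theorem \ref{main}, with $\psi$ coercive and $w(m_0)>0$. Put
$\mathcal A_\delta=\sup\{\as_w(\varphi):\varphi\in\Conv,\ \psi\le\varphi\le\psi_\delta\}$. Then for all $\delta>0$
$$
c\,\frac{w(m_{\Lambda\delta})}{w(m_0)}\,\mathcal A_\delta\ \le\ \frac{\int_\Omega(F(\psi)-F(\psi_\delta))\,dx}{\delta^{2/(n+2)}}\ \le\ Cn\,\mathcal A_\delta ,
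$$
where $c$ and $C$ are absolute constants and $0\cdot\infty=0$.
\end{theorem}

The factor $w(m_{\Lambda\delta})/w(m_0)$ tends to $1$ as $\delta\to0$. Thus the theorem gives the order of the integral difference also when the limit in (\ref{new}) is $0$. A related exact identity for planar convex bodies is given by Zawalski \cite{Z}.

Both orders in $n$ are optimal, already for $F=e^{-t}$. For the upper bound take $\psi=\|x\|^2/2$. Then $\psi_\delta=\psi+\tau$ with $\tau=c_{n+1}\delta^\theta$. If $\psi\le\varphi\le\psi_\delta$, then $a_\varphi\le(\Delta\varphi+2)/(n+2)$ by the arithmetic-geometric mean inequality, and
$$\int f\Delta\varphi\le\int\varphi\Delta f\le n\int f+\tau\int|\Delta f|.$$
Hence $\mathcal A_\delta\to\int f=\as(f)$. So the upper constant is at least $c_{n+1}$, which is of order $n$. We do not know whether $c_{n+1}$ itself is admissible.

For the lower bound take $\psi=\sum x_i$ on $[0,\infty)^n$ and $\psi=\infty$ elsewhere. The caps are simplices, and
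$$u:=\psi_\delta-\psi=\frac{\beta\delta}{x_1\cdots x_n},\qquad\beta=\frac{(n+1)!}{(n+1)^{n+1}}\le1,\qquad\det\nabla^2\psi_\delta=\frac{(n+1)u^{n+2}}{(\beta\delta)^2}.$$
With $I(\delta)=\int(f-f_\delta)$ this gives $\delta^\theta\mathcal A_\delta\ge\int uf_\delta=\delta I'(\delta)$. Since $I(\delta)\le\int u^{2/3}f=O(\delta^{2/3})$, there are arbitrarily small $\delta$ with $\delta I'(\delta)\ge I(\delta)/2$. So the lower constant is at most $2$.

We turn to the convergence of the integrands. The next theorem contains (\ref{old}) and Theorems 1 and 2 of \cite{STTW}.

\begin{theorem}\label{logconcave}
Let $\psi\in\Conv$ and let $f=e^{-\psi}$ be integrable. Let $\Phi$ be continuous, with $\Phi(x,t)\ge\eta e^{-\gamma t}$ on $E$ for some $\eta>0$ and $0\le\gamma<\frac{n+2}2$. Then for $1\le p<\frac{n+2}{n+1}$, as $\delta\to0$,
$$
\frac{f-f^\Phi_\delta}{\delta^{2/(n+2)}}\longrightarrow c_{n+1}\,\Phi(\cdot,\psi)^{-\frac2{n+2}}\,(\det\nabla^2\psi)^{\frac1{n+2}}f\qquad\text{in }L^p(\Omega).
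$$
\end{theorem}

Neither endpoint can be included. For $\psi=\|x\|^2/2$ and $\Phi=e^{-(n+2)t/2}$ the limit function is a positive constant. For the other endpoint let $\Phi=1$ and $f=\1_{B_2^n}$. Given $x$ with $\|x\|=1-d>\frac12$, an affine function that vanishes on $\{y:\langle y,x/\|x\|\rangle=1-2d\}$ shows that
\begin{equation}\label{ball}
\psi_\delta(x)\ge C_n^{-1}\,\delta\,d^{-(n+1)/2}.
\end{equation}
So $f-f_\delta\ge1-1/e$ on a shell of width of order $\delta^{2/(n+1)}=\delta^{\theta q}$. Therefore $\delta^{-\theta}(f-f_\delta)$ does not tend to $0$ in $L^q$.

Away from $\partial\Omega$ the critical exponent is larger.

\begin{theorem}\label{critical}
For every $\psi\in\Conv$ the functions $\delta^{-\theta}(\psi_\delta-\psi)$, $0<\delta\le1$, are bounded in $L^{n+2}_{\rm loc}(\Omega)$. As $\delta\to0$ they converge to $c_{n+1}a_\psi$ in $L^p_{\rm loc}(\Omega)$ for $1\le p<n+2$. They converge in $L^{n+2}_{\rm loc}(\Omega)$ if and only if the Monge--Amp\`ere measure of $\psi$ on $\Omega$ is absolutely continuous.
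\end{theorem}

Finally, we show that there is a finite coercive $\psi$ with
\begin{equation}\label{counter}
\int_{\R^n}(\psi_\delta-\psi)\,e^{-\psi}\,dx=\infty\qquad\text{for all }\delta>0 .
\end{equation}
Let $\chi_{k,\sigma}=\sigma(\|x\|-k)_+$. As $\sigma\to\infty$, it increases to the function $\chi_k$ that is $0$ on $kB_2^n$ and $\infty$ outside. By dominated convergence in $G$, the limit of $(\chi_{k,\sigma})_{1/k}$ is at least $(\chi_k)_{1/(2k)}$. By (\ref{ball}) and scaling, the latter is not integrable on $kB_2^n$. Now let $\psi=\sum_{k\ge1}\chi_{k,\sigma_k}$. We have $\psi\ge\chi_{k,\sigma_k}$, and on $kB^n_2$ the function $\psi$ depends only on $\sigma_1,\dots,\sigma_{k-1}$. So we can choose the $\sigma_k>0$ successively such that $\int_{kB_2^n}(\psi_{1/k}-\psi)e^{-\psi}\ge k$. This gives (\ref{counter}).

Hence $\delta^{-\theta}(\psi_\delta-\psi)e^{-\psi}$ need not have an integrable majorant, and Proposition 2 of \cite{LSW} (arXiv numbering), which gives a finite limit for its integral, fails for this $\psi$. That proposition becomes true when the weight $e^{-\psi}$ is replaced by $e^{-\psi_\delta}$. This follows from Theorem \ref{logconcave} and Lemma \ref{pointwise} below, because $0\le(\psi_\delta-\psi)f_\delta\le f-f_\delta$.

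\section{Proofs of the theorems}

We first prove a series of lemmas. Throughout, $u_\delta=\psi_\delta-\psi$ on $\Omega$. The centroid property in the first lemma goes back to Dupin; compare \cite[Proposition 1]{STTW}.

\begin{lemma}\label{cap}
Let $\psi$ be line-free, $x\in\Omega$ and $\delta>0$. Then $0<u_\delta(x)<\infty$, and there is an affine $\ell$ with $\ell(x)=\psi_\delta(x)$ and $G(\ell)=\delta$. The set $S=\{\ell\ge\psi\}$ is a convex body with centroid $x$. Moreover,
\begin{gather}
\delta\le u_\delta(x)\,|S|\le(n+1)\delta,\label{height}\\
\psi_s(x)\le\psi_\delta(x)+\frac{s-\delta}{|S|}\qquad\text{for all }s\ge0.\label{speed}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell_0$ support $\psi$ at $x$. Choose $\ell_1$ with $\psi-\ell_1$ coercive and $\ell_1(x)>\psi(x)$. Then $G((1-\eps)\ell_0+\eps\ell_1)\le\eps G(\ell_1)\le\delta$ for small $\eps$, so $u_\delta(x)>0$. Since $\psi$ is bounded near $x$, the $\ell$ with $G(\ell)\le\delta$ and $\ell(x)\ge\psi(x)$ form a compact set. Choose $\ell$ in it with $\ell(x)$ maximal.

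The cap of $\ell$ is compact, so $S$ is a convex body and $\psi-\ell$ is coercive. The cap contains a cone over $S$ of vertical height $u_\delta(x)$, which gives the right inequality in (\ref{height}).

The set $\{\ell=\psi\}$ lies in $\partial S$. By dominated convergence, $\eps\mapsto G(\ell+\eps\xi)$ has derivative $\int_S\xi$ at $0$ for every affine $\xi$. By maximality, $G(\ell)=\delta$, and $\int_S\xi<0$ implies $\xi(x)\le0$. So $x$ is the centroid of $S$. If $G(\ell')\le s$, then
$$|S|(\ell'(x)-\ell(x))=\int_S(\ell'-\psi)-\delta\le s-\delta.$$
This proves (\ref{speed}). The case $s=0$ is the left inequality in (\ref{height}).
\end{proof}

By (\ref{speed}), $s\mapsto\psi_s(x)$ is concave on $[0,\infty)$. Put $Z_\delta(T)=(E\setminus E_\delta)\cap\{t\le T\}$. For $\lambda\ge1$ we have $u_{\lambda\delta}\le\lambda u_\delta$, and hence
\begin{equation}\label{doubling}
|Z_{\lambda\delta}(T)|\le\lambda\,|Z_\delta(T)|.
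\end{equation}

The next lemma replaces the rolling function. For smooth bodies, Dupin's classical formula expresses the curvature of the surface of flotation as an integral over $\partial S$. We need a bound that involves only $S$ and $\delta$ and requires no smoothness.

\begin{lemma}\label{hessian}
In the setting of Lemma \ref{cap}, suppose that $\psi_\delta$ has a second order expansion at $x$. Then
$$
\nabla^2\psi_\delta(x)\ge c\,\frac{\delta}{|S|}\Cov(S)^{-1},\qquad\text{and so}\qquad\frac1{|S|}\le C\,\delta^{\theta-1}a_{\psi_\delta}(x).
$$
\end{lemma}

\begin{proof}
Assume $x=0$ and put $g=\ell-\psi$. Fix a linear $\xi$ with $\int_S\xi^2=|S|$. For $\omega\in\{1,e^{\lambda_0\xi},e^{-\lambda_0\xi}\}$ consider
$$B(\tau)=\int_{\{g\ge\tau\}}\omega,\qquad\tau\in\R .$$
This function is finite, non-increasing, positive near $0$ and, by Pr\'ekopa's theorem, log concave.

First let $\omega=1$. Integrating $B(0)B(\sigma+\tau)\le B(\sigma)B(\tau)$ over $\sigma,\tau>0$ gives $|S|\int_Sg^2\le2\delta^2$. Hence $|\int_Sg\xi|\le\sqrt2\,\delta$.

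Now let $\omega=e^{\pm\lambda_0\xi}$. Jensen's inequality gives $\int_0^\infty B=\int_Sg\omega\ge e^{-\sqrt2\lambda_0}\delta$, and (c) gives $B(0)\le2|S|$. Let $-\beta$ be the right derivative of $\log B$ at $0$. Then $B(\tau)\le B(0)e^{-\beta\tau}$ for all real $\tau$. It follows that $\beta\le C|S|/\delta$, and that $B(-\tau)-B(\tau)\le(2\beta B(0)+o(1))\tau$ as $\tau\downarrow0$. Adding the estimates for the two signs, we get for all small $\tau>0$
\begin{equation}\label{layer}
\int_{\{|g|<\tau\}}e^{\lambda_0|\xi|}\le C\tau\,\frac{|S|^2}{\delta}.
\end{equation}

For $0\le b\le1$ and $\eps>0$ we have, pointwise,
$$
(g+\eps(\xi-b))_+\le g_++\eps(\xi-b)\1_S+\big(\eps(|\xi|+1)-|g|\big)_+ .
$$
Since $-g$ is coercive, the last term vanishes outside a fixed bounded set when $\eps$ is small. This set is covered by finitely many of the sets $\{j-1\le|\xi|<j\}$. On each of them we use (\ref{layer}) with $\tau=\eps(j+1)$. So for small $\eps$ the integral of the last term is at most
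$$C\eps^2\frac{|S|^2}\delta\sum_{j\ge1}(j+1)^2e^{-\lambda_0(j-1)}=\eps^2A|S|,$$
where $A$ is an absolute constant times $|S|/\delta$. Taking $b=\eps A$ and using $\int_S\xi=0$, we obtain $G(\ell+\eps\xi-\eps^2A)\le\delta$. Thus $\psi_\delta\ge\ell+\eps\xi-\eps^2A$.

We evaluate this at $\eps v$ and let $\eps\to0$. As $\ell$ is tangent to $\psi_\delta$ at $0$,
$$\tfrac12\langle\nabla^2\psi_\delta(0)v,v\rangle\ge\xi(v)-A .$$
The supremum of $\xi(v)$ over the admissible $\xi$ is $\langle\Cov(S)^{-1}v,v\rangle^{1/2}$. Scaling $v$ so that this equals $2A$ gives $\nabla^2\psi_\delta(0)\ge\Cov(S)^{-1}/(2A)$. By (c), $\det\nabla^2\psi_\delta(0)\ge C^{-n}\delta^n|S|^{-(n+2)}$, which is the second claim.
\end{proof}

The pointwise limit is a local statement and is known from \cite{SW,LSW,STTW}. We include a short proof.

\begin{lemma}\label{pointwise}
If $\psi$ has a second order expansion at $x\in\Omega$, then
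$$\lim_{\delta\to0}\delta^{-\theta}(\psi^\Phi_\delta(x)-\psi(x))=c_{n+1}\Phi(x,\psi(x))^{-\theta}a_\psi(x).$$
\end{lemma}

\begin{proof}
After a translation and a shear, $x=0$, $\psi(0)=0$ and $\nabla\psi(0)=0$. As $r\to0$, the functions $\psi(\sqrt r\,v)/r$ converge locally uniformly to $Q(v)=\frac12\langle\nabla^2\psi(0)v,v\rangle$. Put
$$V=\int(1-Q)_+=(c_{n+1}a_\psi(0))^{-1/\theta}\in(0,\infty].$$
Every half space with $(0,1)$ on its boundary cuts volume at least $V$ from $\epi(Q)$. For positive definite $Q$ this follows by completing the square. For degenerate $Q$, the epigraph contains an infinite cylinder that is symmetric about $(0,1)$.

Let $r\to0$ and $\ell_r(0)=r$. We rescale the caps by $(v,t)\mapsto(v/\sqrt r,t/r)$ and pass to convergent subsequences of half spaces. Fatou's lemma gives $\liminf r^{-1/\theta}G^\Phi(\ell_r)\ge\Phi(0,0)V$. This proves the upper estimate for $\psi_\delta^\Phi(0)$.

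The lower estimate is trivial if $a_\psi(0)=0$. Otherwise, by convexity, the rescaled caps of the constant functions $r$ stay bounded. Hence $r^{-1/\theta}G^\Phi(r)\to\Phi(0,0)V$, which gives the lower estimate.
\end{proof}

In particular $\psi_\delta\to\psi$ almost everywhere on $\Omega$. By convexity the convergence is locally uniform on $\Omega$.

\begin{lemma}\label{upper}
Let $\psi$ be line-free, let $W\ge0$ be Borel and let $1\le p<\infty$. Then for all $\delta>0$
$$\|D_\delta W\|_p\le Cn\sup_{0<s\le\delta}\|W(\cdot,\psi_s)\,a_{\psi_s}\|_p .$$
\end{lemma}

\begin{proof}
For $x\in\Omega$ the function $s\mapsto\psi_s(x)$ is non-decreasing, concave and continuous at $0$, hence absolutely continuous. So
$$D_\delta W=\delta^{-\theta}\int_0^\delta W(\cdot,\psi_s)\,\partial_s^+\psi_s\,ds.$$
By (\ref{speed}) and Lemma \ref{hessian}, for each $s$ we have $\partial^+_s\psi_s\le Cs^{\theta-1}a_{\psi_s}$ almost everywhere. Minkowski's integral inequality gives the claim, since $1/\theta\le2n$.
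\end{proof}

\begin{lemma}\label{local}
Let $\psi\in\Conv_0$, $1\le p<q$ and $T\ge1$. Then for all $\varphi\in\Conv$ with $\varphi\ge\psi$ and all $\delta>0$
$$\|a_\varphi\1_{\{\varphi<T\}}\|_p\le C_{\psi,p}T^n,\qquad\|D_\delta\1_{\{t<T\}}\|_p\le C_{\psi,p}T^n .$$
\end{lemma}

\begin{proof}
Let $\alpha=p/(n+2)$ and $J=(1+\|\nabla\varphi\|^2)^{1/2}$. By H\"older's inequality,
$$\int_{\{\varphi<T\}}a_\varphi^p\le\Big(\int J^{-\frac{1-\alpha}\alpha}\det\nabla^2\varphi\Big)^\alpha\Big(\int_{\{\varphi<T\}}J\Big)^{1-\alpha}.$$
As $(1-\alpha)/\alpha>n$, the first factor is at most $C_{n,p}$ by (a). The last integral is at most the surface area of $\epi(\varphi)\cap\{t\le T\}$, a convex subset of a ball of radius $C_\psi T$. This proves the first bound. The second follows by Lemma \ref{upper}.
\end{proof}

For the lower estimate we use the Macbeath regions $z+M(z)$, where
$$M(z)=(E-z)\cap(z-E).$$
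Their use for floating bodies is due to B\'ar\'any and Larman \cite{BL}, and the next lemma adapts standard facts about them to epigraphs.

\begin{lemma}\label{macbeath}
Let $\psi$ be line-free, $x\in\Omega$ and $z=(x,\psi_\delta(x))$. Then $|M(z)|\ge4^{-n}\delta$. For $T\ge\psi_\delta(x)$, the set $R(z)=(z+\frac12M(z))\cap\{t\le T\}$ satisfies
$$R(z)\subset Z_{\Lambda\delta}(T),\qquad|R(z)|\ge32^{-n}\delta,\qquad|M(\zeta)|\ge32^{-n}\delta\quad\text{for }\zeta\in R(z).$$
\end{lemma}

\begin{proof}
Let $\ell$ and $S$ be as in Lemma \ref{cap}. The set $M(z)$ contains the points $(0,\pm u_\delta(x))$ and the graph of the linear part of $\ell$ over $(S-x)\cap(x-S)$. By (c) and (\ref{height}), the resulting double cone has volume at least $2^{1-n}\delta/(n+1)\ge4^{-n}\delta$.

By symmetry, $R(z)$ contains at least half of $z+\frac12M(z)$. Also $M(\zeta)\supset\frac12M(z)$ for $\zeta\in R(z)$. This gives the other two volume bounds.

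Let $k=\max(\ell-\psi)$. The affine function $t-\ell$ vanishes at $z$ and is at least $-k$ on $E$. So it is at most $k/2$ on $R(z)$. By (\ref{dilate}), $\ell+k\le\psi_{\Lambda\delta}$, and therefore $R(z)$ misses $E_{\Lambda\delta}$.
\end{proof}

\begin{lemma}\label{lower}
Let $\psi$ be coercive, $T>m_{\Lambda\delta}$, and $\varphi\in\Conv$ with $\psi\le\varphi\le\psi_\delta$. Then
$$\delta^\theta\int_{\{\varphi\le T\}}a_\varphi\le C\,|Z_\delta(T)| .$$
\end{lemma}

\begin{proof}
We write $Z_s=Z_s(T)$. After a translation, the origin is an interior point of $E_{\Lambda\delta}$ and $T>0$. Let $\Gamma$ be the set of points of the graph of $\varphi$ that have height at most $T$ and at which $\varphi$ has a second order expansion.

Fix $z\in\Gamma$ with outer unit normal $N$, and put $d(\zeta)=h_E(N)-\langle\zeta,N\rangle$. By (\ref{dual}), the tangent hyperplane at $z$ cuts volume at most $\delta$ from $E$. So $d$ is finite, and (\ref{dilate}) gives
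\begin{equation}\label{depth}
\{\zeta\in E:d(\zeta)<\lambda d(z)\}\cap E_{\lambda^{n+1}\delta}=\emptyset\qquad(\lambda\ge1).
\end{equation}
With $\lambda=2$ we get $d(0)\ge2d(z)$, and thus $\langle z,N\rangle=d(0)-d(z)\ge d(0)/2$. Let $z'$ be the point where the segment $[0,z]$ meets the graph of $\psi_\delta$, and put $b(z)=d(z')$. Then $0<b(z)\le2\langle z,N\rangle$.

We first bound $\int_\Gamma b\,d\mu$. A point $\zeta\in[0,z]$ lies in $Z_{e\delta}$ if $d(\zeta)<b(z)$. By (\ref{depth}), it also does so if $d(\zeta)<\frac{n+2}{n+1}d(z)$. The number $d(z)+b(z)/(n+2)$ is a convex combination of these two thresholds. Since $d(rz)=d(z)+(1-r)\langle z,N\rangle$, we conclude that $rz\in Z_{e\delta}$ whenever
$$0\le1-r<\frac{b(z)}{2(n+2)\langle z,N\rangle}.$$
For such $r$ we have $1-r\le1/(n+2)$, so $r^n\ge1/e$. The volume element at $rz$ is $r^n\langle z,N\rangle\,dr\,d\mu(z)$. Together with (\ref{doubling}) this gives
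\begin{equation}\label{first}
\int_\Gamma b\,d\mu\le2e(n+2)|Z_{e\delta}|\le Cn\,|Z_\delta| .
\end{equation}

Next we bound $\int_\Gamma b^{-(n+1)}\kappa\,d\mu$. Since $d\ge0$ on $E$, for $\zeta\in R(z')$ we have
$$h_{M(\zeta)}(N)\le d(\zeta)\le d(z')+\tfrac12h_{M(z')}(N)\le\tfrac32b(z).$$
Let $Y=\{\zeta\in Z_{\Lambda\delta}:|M(\zeta)|\ge32^{-n}\delta\}$. Lemma \ref{macbeath} gives
$$32^{-n}\delta\,\big(\tfrac32b(z)\big)^{-(n+1)}\le\int_Yh_{M(\zeta)}(N)^{-(n+1)}\,d\zeta .$$
We integrate over $\Gamma$ against $\kappa\,d\mu$ and use (a), (d), (\ref{doubling}) and $\omega_{n+1}^2\le(C/n)^{n+1}$. The result is
\begin{equation}\label{second}
\int_\Gamma b^{-(n+1)}\kappa\,d\mu\le C^n\,n^{-(n+1)}\,\delta^{-2}\,|Z_\delta| .
\end{equation}
By H\"older's inequality, (\ref{first}) and (\ref{second}),
$$\int_\Gamma\kappa^{\frac1{n+2}}d\mu\le\Big(\int_\Gamma b\,d\mu\Big)^{\frac{n+1}{n+2}}\Big(\int_\Gamma b^{-(n+1)}\kappa\,d\mu\Big)^{\frac1{n+2}}\le C\delta^{-\theta}|Z_\delta| .$$
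The left hand side equals $\int_{\{\varphi\le T\}}a_\varphi$.
\end{proof}

The following lemma controls large heights. Its proof joins pieces of different floating functions into one convex function.

\begin{lemma}\label{glue}
Under the assumptions of Proposition \ref{general}, for every $\eps>0$ there are $T$ and $\delta_1>0$ such that $\as_{W\1_{\{t\ge T\}}}(\psi_s)\le\eps$ for all $0<s\le\delta_1$.
\end{lemma}

\begin{proof}
Let $A\subset\Omega$ be compact and $s>0$. For $x\in A$ let $\ell_x$ and $S_x$ be given by Lemma \ref{cap} with $\delta=s$, and put $v=\sup_{x\in A}\ell_x$. The slopes of the $\ell_x$ are subgradients of $\psi_s$ on $A$, so they are bounded. Also $u_s$ has a positive minimum on $A$. Hence each $S_x$ contains a ball of fixed radius about $x$, and by (\ref{height}) the volumes $|S_x|$ are bounded. So all $S_x$ lie in one bounded set. Consequently there is a number $T'$ such that
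\begin{equation}\label{piece}
v\le\psi_s\ \text{ and }\ v\le\max(\psi,T')\ \text{ on }\R^n,\qquad v=\psi_s\le T'\ \text{ on }A .
\end{equation}

Suppose that the lemma fails for some $\eps$. Then we can choose successively $\delta_0\ge s_1\ge s_2\ge\dots>0$ and compact sets $A_k\subset\Omega$, with $v_k$ and $T_k'$ as in (\ref{piece}), such that
$$\int_{A_k}W(\cdot,\psi_{s_k})\,a_{\psi_{s_k}}>\eps,\qquad\psi_{s_k}>\max_{j<k}T_j'\ \text{ on }A_k .$$
Let $\varphi=\sup(\psi,v_1,v_2,\dots)$. Then $\varphi\in\Conv$ and $\psi\le\varphi\le\psi_{\delta_0}$. On $A_k$ we have $v_j\le\psi_{s_j}\le\psi_{s_k}$ for $j\ge k$, and $v_j\le\max(\psi,T'_j)\le\psi_{s_k}$ for $j<k$. So $\varphi=\psi_{s_k}$ on $A_k$. The two Hessians agree at those density points of $A_k$ where both exist. The sets $A_k$ are disjoint, because $\varphi$ maps them into disjoint intervals. Thus $\as_W(\varphi)=\infty$, a contradiction.
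\end{proof}

For the last lemma put
$$\rho(t)=t^{-\frac1{n+1}}(1+t)^{\frac{n^2}{n+1}},\qquad\|w\|_*=\Big(\int_0^\infty|w|^q\rho\,dt\Big)^{1/q}.$$
Condition (\ref{cond}) means that $\|F'\|_*<\infty$. The exponent conjugate to $q$ is $n+2$, and $\rho^{-(n+2)/q}=t(1+t)^{-n^2}$.

\begin{lemma}\label{norm}
Let $\psi\in\Conv_0$ and let $w\ge0$ be Borel on $[0,\infty)$. Then $\as_w(\psi)\le C_\psi\|w\|_*$. If $m_\delta\le1$, then also $\|D_\delta w\|_1\le C_\psi\|w\|_*$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Conv$ with $\varphi\ge\psi$ and $m=\min\varphi\le1$. For $t\ge m$ define $r(t)$ by $\omega_nr(t)^n=|\{\varphi\le t\}|$. Then $r$ is concave and non-decreasing, and $r(t)\le C_\psi(1+t)$. The surface $\{\|x\|=r(t)\}$ has Gauss curvature $|r''|r^{1-n}(1+r'^2)^{-(n+2)/2}$ and area element $n\omega_nr^{n-1}(1+r'^2)^{1/2}dt$. We apply (b) to $\epi(\varphi)\cap\{t_1\le t\le t_2\}$, where $m<t_1<t_2$. The flat top and bottom contribute nothing, so
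\begin{equation}\label{schwarz}
\as_w(\varphi)\le n\omega_n\int_m^\infty w\,\big(|r''|\,r^{n^2-1}\big)^{\frac1{n+2}}dt
\end{equation}
for $w=\1_{(t_1,t_2)}$. Since $a_\varphi=0$ almost everywhere on $\{\varphi=m\}$, inequality (\ref{schwarz}) extends to all Borel $w\ge0$. Moreover,
$$\int_m^\infty|r''(t)|\min(t-m,1)\,dt=\int_m^{m+1}\!\!\int_\tau^\infty|r''(t)|\,dt\,d\tau\le\int_m^{m+1}r'\le C_\psi .$$
For $t\ge2m$ we have $t/(1+t)\le2\min(t-m,1)$. So if $w$ vanishes on $(0,2m)$, H\"older's inequality in (\ref{schwarz}) gives
\begin{equation}\label{holder}
\as_w(\varphi)\le C_\psi\|w\|_*\Big(\int_{2m}^\infty|r''|\frac t{1+t}\,dt\Big)^{\frac1{n+2}}\le C_\psi\|w\|_* .
\end{equation}
For $\varphi=\psi$ this is the first claim.

Now let $m=m_\delta$. By Lemma \ref{upper} and (\ref{holder}), applied to $\psi_s$ for $s\le\delta$, we get $\|D_\delta(w\1_{\{t>2m\}})\|_1\le C_\psi\|w\|_*$. For the remaining part put $V(t)=|\{\psi\le t\}|$. By convexity $V(2m)\le2^nV(m)$. The cap of the constant $m$ contains a cone, so $mV(m)\le(n+1)G(m)\le(n+1)\delta$ by (\ref{dual}). H\"older's inequality gives $\int_0^{2m}w\le2m^\theta\|w\|_*$. Therefore
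\begin{align*}
\|D_\delta(w\1_{\{t\le2m\}})\|_1&\le\delta^{-\theta}V(2m)\int_0^{2m}w\\
&\le2^{n+1}V(1)^{1-\theta}\Big(\frac{mV(m)}\delta\Big)^\theta\|w\|_*\le C_\psi\|w\|_* .\qedhere
\end{align*}
\end{proof}

We now combine the lemmas. We use Vitali's theorem in the following form. On a set of finite measure, a sequence that converges almost everywhere and is bounded in $L^{p'}$ converges in $L^p$ for $1\le p<p'$.

\begin{proof}[Proof of Proposition \ref{general}]
We may assume $m_0=0$. Let $W_T=W\1_{\{t<T\}}$, which is bounded on $E$. By Lemma \ref{pointwise} and right continuity, $D_\delta W_T\to c_{n+1}W_T(\cdot,\psi)a_\psi$ almost everywhere. These functions vanish outside the bounded set $\{\psi<T\}$, and by Lemma \ref{local} they are bounded in $L^p$ for some $p>1$. So they converge in $L^1$. Given $\eps>0$, Lemmas \ref{upper} and \ref{glue} show that $\|D_\delta(W-W_T)\|_1\le Cn\eps$ for all large $T$ and all $\delta\le\delta_1$. We let $\delta\to0$, then $T\to\infty$, and then $\eps\to0$.
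\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
The upper bound is Lemma \ref{upper} with $p=1$. Let $w_1=w(m_{\Lambda\delta})$. For $0<\lambda<w_1$, right continuity gives $\{w>\lambda\}=\{t<T_\lambda\}$ with $m_{\Lambda\delta}<T_\lambda\le\infty$. We let $T\uparrow T_\lambda$ in Lemma \ref{lower} and integrate over $\lambda$. This gives $\as_{\min(w,w_1)}(\varphi)\le C\|D_\delta w\|_1$ for $\psi\le\varphi\le\psi_\delta$. The lower bound follows, since $\min(w,w_1)\ge w\,w_1/w(m_0)$ on $[m_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\psi$ is not line-free, or if $w=0$ on $(\inf\psi,\infty)$, both sides of (\ref{new}) vanish. Otherwise fix $T>\inf\psi$ with $w(T)>0$, and suppose that the integral difference is finite for some $\delta$. After decreasing $\delta$, there is $x\in\Omega$ with $\psi_{\Lambda\delta}(x)<T$. Since $w\ge w(T)$ at heights up to $T$, (\ref{doubling}) gives $|Z_{\Lambda\delta}(T)|<\infty$.

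We claim that $\psi$ is coercive. If not, $\psi$ is non-increasing in some direction $v\ne0$. Every $\ell$ with $G(\ell)<\infty$ is then non-increasing in that direction, and so is $\psi_\delta$. Hence the points $z_j=(x+jv,\psi_\delta(x+jv))$ have height at most $T$. As $\psi$ is line-free, there is an affine function $L$ on $\R^{n+1}$ that is non-negative on $E$ and tends to infinity on $E$ as $\|z\|\to\infty$. On $R(z_j)$ we have $L\ge L(z_j)/2$. So the bounded sets $R(z_j)$ leave every compact set, and infinitely many of them are pairwise disjoint. By Lemma \ref{macbeath}, $|Z_{\Lambda\delta}(T)|=\infty$, a contradiction.

Now $w(m_{\Lambda\delta})\ge w(T)>0$, so Theorem \ref{twosided} gives $\mathcal A_\delta<\infty$. Proposition \ref{general} with $W=w$ yields (\ref{new}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{profiles}]
Assume (i). Formula (\ref{new}) says that $\|D_\delta w\|_1\to c_{n+1}\as_w(\psi)<\infty$. For continuous non-negative weights with compact support in $(0,\infty)$, this follows from Proposition \ref{general} and Lemma \ref{local}. Such weights approximate $w=-F'$ in the norm $\|\cdot\|_*$. By Lemma \ref{norm}, the errors on both sides are small, uniformly for small $\delta$. This proves (ii). Clearly (ii) implies (iii).

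Assume (iii), and let $\nu=-dF$ be the Stieltjes measure on $(0,\infty)$. Let $\chi:(0,\infty)\to[0,\infty]$ be lower semicontinuous with
\begin{equation}\label{chi}
\int_0^\infty\chi(t)\frac t{1+t}\,dt<\infty .
\end{equation}
Put $r(t)=1+t+\int_0^\infty\min(t,\tau)\chi(\tau)\,d\tau$. This function is concave and increasing, with $r(0)=1$ and $r''=-\chi$. The set $\{t\ge0,\ \|x\|\le r(t)\}$ is the epigraph of a finite, rotation invariant $\psi\in\Conv_0$. On $B_2^n$ we have $\psi=0<\psi_\delta$, so (iii) forces $F$ to be continuous at $0$.

Fix $\tau>0$ and $0<\lambda<\chi(\tau)$, and let $l$ be the tangent line of $r$ at $\tau$. The convex function $l-r$ is at least $\lambda(t-\tau)^2/2$ near $\tau$. Let $v$ be a unit vector and let $d>0$ be small. Then the half space $\{\langle x,v\rangle\ge l(t)-d\}$ meets $E$ only where $|t-\tau|\le\sqrt{2d/\lambda}$. At each such height it cuts a cap of height at most $d$ from a ball of radius at most $2r(\tau)$. So it cuts off volume at most $C_n\lambda^{-1/2}r(\tau)^{(n-1)/2}d^{(n+2)/2}$.

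For small $\delta$ choose $d$ so that this bound equals $\delta$. Then $\psi<\tau<\psi_\delta$ on the shell $r(\tau)-d<\|x\|<r(\tau)$, which has volume at least $\omega_nr(\tau)^{n-1}d$. Letting $\delta\to0$ and then $\lambda\uparrow\chi(\tau)$, we get
$$\liminf_{\delta\to0}\delta^{-\theta}|\{\psi<\tau<\psi_\delta\}|\ge C_n^{-1}\big(\chi(\tau)(1+\tau)^{n^2-1}\big)^{\frac1{n+2}}.$$
We have $\int(F(\psi)-F(\psi_\delta))\,dx\ge\int|\{\psi<\tau<\psi_\delta\}|\,d\nu(\tau)$. So Fatou's lemma and (iii) give
\begin{equation}\label{test}
\int_0^\infty\big(\chi(t)(1+t)^{n^2-1}\big)^{\frac1{n+2}}d\nu(t)<\infty .
\end{equation}

By the Vitali--Carath\'eodory theorem, every Borel $\chi\ge0$ with (\ref{chi}) has a lower semicontinuous majorant with (\ref{chi}). So (\ref{test}) holds for all such $\chi$. Taking $\chi=\infty$ on a null set and $0$ elsewhere shows that $\nu$ is absolutely continuous. Thus $d\nu=w\,dt$. Taking $\chi=g^{n+2}(1+t)/t$ shows that $\int g\,w\rho^{1/q}\,dt<\infty$ for every non-negative $g\in L^{n+2}(0,\infty)$. Hence $w\rho^{1/q}\in L^q$, which proves (i).
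\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
We may assume $m_0=0$. For integers $k\ge1$ put $A_k=3\cdot4^n\eta^{-1}k^{n+1}e^{\gamma(k+1)}$. We claim that
\begin{equation}\label{compare}
\min(\psi^\Phi_\delta,k)\le\psi_{A_k\delta}\qquad\text{on }\Omega .
\end{equation}
Suppose that $z=(x,\psi_{A_k\delta}(x))$ has height less than $k$. All points of $M(z)$ have height at most $k$, so $z+\frac1kM(z)\subset E\cap\{t\le k+1\}$. A half space that contains $z$ contains at least half of this set. By Lemma \ref{macbeath}, it cuts off $\Phi$-volume at least $\frac12\eta e^{-\gamma(k+1)}k^{-(n+1)}4^{-n}A_k\delta>\delta$. This proves (\ref{compare}).

We write $\delta^{-\theta}(f-f_\delta^\Phi)=\sum_{k\ge1}g_{k,\delta}$, where by (\ref{compare})
$$g_{k,\delta}=\delta^{-\theta}\int_\psi^{\psi_\delta^\Phi}e^{-t}\1_{[k-1,k)}(t)\,dt\le e^{1-k}A_k^\theta\,D_{A_k\delta}\1_{\{t<k\}} .$$
By Lemmas \ref{pointwise} and \ref{local} and Vitali's theorem, $g_{k,\delta}$ converges in $L^p$ to the claimed limit multiplied by $\1_{\{k-1\le\psi<k\}}$. Moreover $\|g_{k,\delta}\|_p\le C_{\psi,p}e^{-k}A_k^\theta k^n$ for all $\delta$. This is summable in $k$, because $\gamma\theta<1$.
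\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
We may assume that $\psi$ is line-free. By (\ref{height}) and Lemma \ref{hessian}, $u_\delta\le Cn\,\delta^\theta a_{\psi_\delta}$ almost everywhere. So for compact $A\subset\Omega$, by (a),
\begin{equation}\label{MA}
\delta^{-2}\int_Au_\delta^{n+2}\le C_n|\partial\psi_\delta(A)| .
\end{equation}
The sets $\partial\psi_\delta(A)$, $\delta\le1$, lie in one ball. With Lemma \ref{pointwise} and Vitali's theorem, this gives the first two claims.

Suppose that the Monge--Amp\`ere measure is absolutely continuous. Let $\delta_j\to0$ and $b>0$, and put
$$A_j=\{x\in A:u_{\delta_j}(x)\ge b\,\delta_j^\theta\},\qquad N_b=\limsup_jA_j.$$
Suppose that $y\in\partial\psi_{\delta_j}(x_j)$ with $x_j\in A_j$ for infinitely many $j$. By locally uniform convergence, $y\in\partial\psi(x)$ for a limit point $x$ of the $x_j$. Adding the two subgradient inequalities gives $u_{\delta_j}(x)\ge u_{\delta_j}(x_j)$, so $x\in N_b$. By (\ref{MA}) and the reverse Fatou lemma,
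$$\limsup_j\delta_j^{-2}\int_{A_j}u_{\delta_j}^{n+2}\le C_n|\partial\psi(N_b)| .$$
As $b\to\infty$, the sets $N_b$ decrease to a null set by Lemma \ref{pointwise}, so the right hand side tends to $0$. The truncations $\min(\delta_j^{-\theta}u_{\delta_j},b)$ converge in $L^{n+2}(A)$ by dominated convergence. Hence $\delta_j^{-\theta}u_{\delta_j}\to c_{n+1}a_\psi$ in $L^{n+2}(A)$.

For the converse we use the centroids of the caps, as in the theory of Ulam floating bodies \cite{HSW,LWYZ}. Let $D$ be the interior of the domain of $\psi^*$. For $y\in D$ let $\ell_y=\langle y,\cdot\rangle-\beta(y)$ satisfy $G(\ell_y)=\delta$, and put
$$g_y=\ell_y-\psi,\qquad S_y=\{g_y\ge0\},\qquad X(y)=\frac1\delta\int_{S_y}x\,g_y(x)\,dx .$$
The sets $S_y$ are locally uniformly bounded, and $\{g_y=0\}$ is a null set. By differentiation under the integral and the implicit function theorem, $\beta$ and $X$ are $C^1$, $\nabla\beta(y)$ is the centroid of $S_y$, and $X'(y)=|S_y|\Cov(S_y)/\delta$. This is Dupin's formula for the surface of buoyancy. As $X'$ is positive definite on the convex set $D$, the map $X$ is injective. By the inequalities of Jensen and Cauchy--Schwarz,
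$$u_\delta(X(y))\ge g_y(X(y))\ge\frac1\delta\int_{S_y}g_y^2\ge\frac\delta{|S_y|}.$$
So (c) gives $u_\delta(X)^{n+2}\det X'\ge c^n\delta^2$.

Let $U$ be an open neighborhood of the compact set $A$, with compact closure in $\Omega$. Almost every $y\in\partial\psi(A)$ lies in $D$ and is a point of differentiability of $\psi^*$. For such $y$, the sets $S_y$ shrink to $\nabla\psi^*(y)\in A$ as $\delta\to0$, so eventually $X(y)\in U$. A change of variables and Fatou's lemma give
$$c^n|\partial\psi(A)|\le\liminf_{\delta\to0}\delta^{-2}\int_Uu_\delta^{n+2}.$$
If there is convergence in $L^{n+2}_{\rm loc}(\Omega)$, the right hand side equals $c_{n+1}^{n+2}\int_U\det\nabla^2\psi$. Shrinking $U$ to $A$ shows that $|\partial\psi(A)|=0$ for every compact null set $A$. So the Monge--Amp\`ere measure is absolutely continuous.
\end{proof}

\end{document}
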